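\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[in]{fullpage}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\newcommand{\ftest}{\textit{FTEST}}
\newcommand{\apply}{\textit{APPLY}}
\newcommand{\loss}{\mathrm{loss}}

\begin{document}

\title{A Linear-Time Algorithm for the $k$-Center Problem in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The weighted $k$-center problem in a tree of $n$ vertices asks for $k$ points of the tree that minimize the largest weighted distance from a vertex to its nearest chosen point. Wang and Zhang (SIAM J. Comput., 2021) solved it in $O(n\log n)$ time. Linear time was known for equal weights and for constant $k$, and was open in general. We give a deterministic $O(n)$-time algorithm for arbitrary weights and arbitrary $k$. The same optimal bound holds when the centers must be vertices and, more generally, when they must be chosen from a prescribed set of vertices.
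\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $T$ be a tree with $n$ vertices, positive edge lengths, and a weight $w(v)\geq 0$ at each vertex $v$. Edges are viewed as segments, so a \emph{point} of $T$ is a vertex or an interior point of an edge. We write $e(u,v)$ for the edge joining $u$ and $v$, $\pi(p,q)$ for the path between points $p$ and $q$, and $d(p,q)$ for the length of this path. Given an integer $k\geq 1$, the \emph{$k$-center problem} asks for a set $Q$ of at most $k$ points, the \emph{centers}, that minimizes
\[
\max_{v\in V(T)}\ \min_{q\in Q}\ w(v)\cdot d(v,q).
\]
In the \emph{discrete} problem the centers have to be vertices.

The first algorithm, due to Kariv and Hakimi~\cite{KH}, takes $O(n^2\log n)$ time, and that of Jeger and Kariv~\cite{JK} takes $O(kn\log n)$ time. For many years the best bound for general $k$ was $O(n\log^2 n)$. It comes from Megiddo and Tamir~\cite{MT} combined with Cole~\cite{Cole}, and from Megiddo et al.~\cite{MTZC} in the discrete case. Banik et al.~\cite{Banik} improved on it for small $k$. Wang and Zhang~\cite{WZ} then solved both problems in $O(n\log n)$ time, and remarked that they suspected an $\Omega(n\log n)$ lower bound. Later, Bhattacharya, Das, and Dev~\cite{BDD} obtained linear time for every fixed $k$, and stated the case of arbitrary $k$ as open.

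We show that the problem can be solved deterministically in $O(n)$ time, with a constant that does not depend on $k$ (Theorem~\ref{thm:main}). The same holds for the discrete problem, even if only a given subset of the vertices may be used as centers (Theorem~\ref{thm:discrete}). These bounds are optimal, since the input must be read. As in the earlier work, arithmetic operations and comparisons on real numbers take unit time.

\subsection{Related Work}

Linear time was achieved for $k=1$ by Megiddo~\cite{MegLP} and for $k=2$ by Ben-Moshe, Bhattacharya, and Shi~\cite{BBS}. For arbitrary $k$ and equal weights it was achieved by Frederickson~\cite{FredCenter}. His method also gives linear-time algorithms for tree partitioning~\cite{FredPart,FZ}, and Gawrychowski et al.~\cite{GKMW} adapted it to dispersion on trees.

With arbitrary weights, our bound appears to be new even when $T$ is a path, that is, for sorted points on a line. For that case Stout~\cite{Stout} gave an $O(n+k\log n\,(1+\log(n/k)))$-time algorithm, which is linear unless $k$ is close to $n$. The $\Omega(n\log n)$ lower bound for points on a line~\cite{CLW} concerns unsorted input and does not apply to a path.

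\subsection{Our Approach}

Let $\lambda^*$ be the optimal objective value. A value $\lambda$ is \emph{feasible} if $\lambda\geq\lambda^*$, and a greedy \emph{feasibility test} decides this in $O(n)$ time~\cite{KH}. The algorithms of \cite{FredCenter,WZ} search for $\lambda^*$ in sorted matrices of candidate values. As Wang and Zhang explain, the weights make the entries of such matrices expensive to evaluate. We do not form these matrices. Our algorithm has three ingredients.

First, we rewrite the greedy test as a tournament in which each subtree passes one integer and one real number to its parent. A path, together with the subtrees hanging from it, then acts on these pairs as a monotone map. We describe the map by a table of intervals. On at most two of the intervals the real number passes through unchanged, and on each of the others the map is constant.

Second, we compose two tables in logarithmic time plus time proportional to the number of intervals that \emph{disappear}. This is the main step. It lets us contract the whole tree in $O(n)$ time, although single tables can be large.

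Third, we run the contraction at the unknown value $\lambda^*$ by parametric search. The tables finished so far are used to speed up the feasibility tests, whose costs then form a convergent series.

Several of the tools are borrowed. Parametric search is due to Megiddo~\cite{MegPar}, and letting some computations proceed while others wait for a test is an idea of Cole~\cite{Cole}. Making the test faster as the search goes on is Frederickson's idea~\cite{FredCenter,FredPart}, and is also central in~\cite{WZ}. Gawrychowski et al.~\cite{GKMW} realize it with a hierarchy of tree fragments, most of which can be crossed in logarithmic time. Stout~\cite{Stout} interleaves a bottom-up construction with median tests on a pool of unresolved values, as we do. Tree contraction comes from~\cite{MR,ADKP}. The new elements are the tables, the amortized bound for composing them, and the combination with these tools. We make no attempt to optimize constant factors.

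Section~\ref{sec:pre} presents the feasibility test and two standard tools. Section~\ref{sec:paths} develops the tables for paths. Section~\ref{sec:tree} solves the problem on $T$, and Section~\ref{sec:discrete} treats the discrete case.

\section{Preliminaries}
\label{sec:pre}

Let $\Delta$ be the total edge length of $T$. For $\lambda\geq0$, the \emph{radius} of a vertex $v$ is $r_v=\lambda/w(v)$ if $w(v)>0$, and $r_v=\Delta$ if $w(v)=0$. A point $q$ \emph{covers} $v$ if $d(v,q)\leq r_v$. Let $X$ be the set of points where a center is allowed; until Section~\ref{sec:discrete}, it consists of all points. Thus $\lambda$ is feasible if and only if at most $k$ points of $X$ suffice to cover all vertices.

We convert $T$ into a binary tree $B$ in $O(n)$ time. Root $T$ arbitrarily. Give each vertex that has children one more child, a leaf at distance $0$, which takes over its weight and radius. Replace each vertex with more than two children by a binary tree whose internal edges have length $0$. Finally, attach a new root $\gamma$ above the old one by an edge of length $0$. The $n$ leaves of $B$ represent the vertices of $T$, the root has one child, and every other inner node has two. Distances are unchanged, so our task is to cover the leaves of $B$. The \emph{depth} of a point $q$ is $D(q)=d(\gamma,q)$.

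\subsection{The Feasibility Test \ftest}
\label{sec:test}

The following test is a reformulation of the greedy algorithm of~\cite{KH}. Each leaf $\ell$ sends a \emph{token} toward the root. The token has a \emph{position} $x$, initially $D(\ell)-r_\ell$. At a node $v$, the token is \emph{open} if $x\leq D(v)$ and \emph{closed} otherwise, and its \emph{gap} is $|x-D(v)|$. An open token still needs a center within its gap of $v$. A closed token has a center below $v$, at distance equal to its gap.

When the tokens from the two children of $v$ arrive, they play a \emph{match}. The one with the smaller gap wins. If the gaps are equal, a closed token beats an open one, and any remaining tie is broken arbitrarily. The loser is eliminated, and the winner crosses the edge above $v$.

Crossing an edge does not change the position $x$. If the token is open at the lower end and closed at the upper end, we place a center at the point of depth $x$ on the edge, and say that the token \emph{is closed on} that edge and \emph{owns} the center. If the token that reaches $\gamma$ is still open, it is given a center at $\gamma$. This completes the description of \ftest, which takes $O(n)$ time.

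The discrete case will use another rule for crossing edges, so we isolate the properties that we need. In them, $v$ is the parent of $u$.
\begin{description}
\item[(P1)] Crossing $e(u,v)$ either changes neither the position of a token nor whether it is open, or closes an open token. In the latter case the token receives a center $q\in X$ such that $d(u,q)$ is at most its gap at $u$, and its position becomes $D(q)>D(v)$.
\item[(P2)] If the token of $\ell$ is closed on $e(u,v)$ with center $q$, then every $q'\in X$ that covers $\ell$ lies in the subtree of $u$ or on $e(u,v)\setminus\{v\}$, and $D(q')\geq D(q)$.
\item[(P3)] A token that is open at $\gamma$ receives a center in $X$ within its gap of $\gamma$.
\end{description}
Properties (P1) and (P3) are immediate for the rule above. Property (P2) holds because $d(\ell,v)>r_\ell$ and $D(q')\geq D(\ell)-r_\ell=D(q)$.

By (P1), an open token of $\ell$ has gap $r_\ell-d(\ell,y)$ at a node $y$. Hence the center $q$ in (P1) covers $\ell$, and by (P2) it lies below $v$. At every node $y$ that the token visits afterwards, its gap is therefore $d(y,q)$. It also follows that crossing an edge increases a gap by at most the length of the edge.

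\begin{lemma}\label{lem:test}
Under (P1)--(P3), the centers placed by \ftest\ form a smallest subset of $X$ that covers all leaves.
\end{lemma}
\begin{proof}
We first claim that for every node $v$ and every token that visits $v$, some center lies within the gap of that token from $v$. For a closed token, its own center does. For open tokens we use induction from the root, where (P3) applies. An open token that leaves $v$ is either closed on the next edge, and then (P1) applies, or is open at the parent of $v$ with a gap smaller by the length of the edge, and then the induction hypothesis applies. The loser at $v$ has a gap at least as large as the winner's, so the claim holds for it too. At a leaf, the claim says that the leaf is covered.

For minimality, let $\ell\neq\ell'$ be leaves whose tokens $t$ and $t'$ both own centers. It suffices to show that no point of $X$ covers both leaves. Suppose that $q\in X$ does, and let $v$ be the lowest common ancestor of $\ell$ and $\ell'$. A token eliminated while open owns no center, so $t$ and $t'$ cannot both arrive at $v$ open. Thus one of them, say $t$, is closed on an edge $e(u,u')$ of $\pi(\ell,v)$, where $u'$ is the parent of $u$. Let $x$ be its position after that.

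By (P2), $q$ lies in the branch of $v$ that contains $\ell$, and $D(q)\geq x$. Applying (P2) to $\ell'$ shows that $t'$ is not closed on any edge below $v$. Hence $t'$ arrives at $v$ open, it must win there, and its gap is
\[
r_{\ell'}-d(\ell',v)\ \geq\ d(v,q)\ \geq\ x-D(v).
\]

On the other hand, for every node $y$ of $\pi(u',v)$, the token that arrives at $y$ along $\pi(\ell,v)$ has gap at most $x-D(y)$, and strictly less if it is open. This is true of $t$ at $u'$. It passes to the winner of each match, because an open token beats a closed one only with a strictly smaller gap. It survives each edge, because the gap grows by at most the edge length and no token reopens. Taking $y=v$, we see that $t'$ loses at $v$, a contradiction.
\qed
\end{proof}

To decide feasibility we only need the number of centers. The \emph{state} of a token at $v$ is the pair $(c,x)\in\bbZ\times\bbR$, where $x$ is its position and $c$ counts the closed tokens eliminated so far in the part of $B$ from which it came. A leaf starts with $\sigma_\ell=(0,D(\ell)-r_\ell)$. The match at $v$ combines two states into
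\[
(c,x)\oplus_v(c',x')=(c+c'+\varepsilon,\ y),
\]
where $y$ is the position of the winner, and $\varepsilon$ is $1$ if the loser is closed and $0$ otherwise. Crossing an edge $e$ applies an \emph{edge map} $\varphi_e$ to the state; for the present rule, $\varphi_e$ is the identity. If $(c,x)$ reaches $\gamma$, then exactly $c+1$ centers are placed, so $\lambda$ is feasible if and only if $c+1\leq k$.

\subsection{Merging in Few Batches}

Every position and interval endpoint in our algorithm is an affine function of $\lambda$ (or $\pm\infty$), stored by its coefficients. The control flow depends on $\lambda$ only through \emph{comparisons}, each of which asks whether such a function is negative, zero, or positive. A \emph{batch} is a set of comparisons that are all issued before the outcome of any of them is needed. We use the following standard way of merging.

\begin{lemma}\label{lem:merge}
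Let $z_1\leq\dots\leq z_a$ and $y_1<\dots<y_b$ be given in arrays, with $z_a\leq y_b$. For all $i$ together, the least index $t$ with $z_i\leq y_t$ can be found in $O(a+b)$ time and $O(\log^2(a+b))$ batches.
\end{lemma}
\begin{proof}
Find the answer $t$ for the middle $z_i$ by binary search. Recurse on the elements before it with the indices up to $t$, and on those after it with the indices from $t$ on. The searches at one depth of the recursion advance together, which gives the bound on batches.

At depth $h$, where $2^h\leq a$, there are at most $2^h$ searches. Their index ranges have sizes $b_i$ with $\sum_i(b_i-1)<b$, and each search costs $O(1+\log b_i)=O(1+\sqrt{b_i-1})$. By the Cauchy--Schwarz inequality, depth $h$ costs $O(2^h+\sqrt{2^hb})$. The sum over $h$ is $O(a+\sqrt{ab})=O(a+b)$.
\qed
\end{proof}

\subsection{Tree Contraction}

Suppose the tree has at least two leaves. Let $\ell$ be a leaf with parent $v$, sibling $s$, and grandparent $v'$. To \emph{rake} $\ell$ is to delete $\ell$ and $v$, and to replace the three edges at $v$ by one edge $e(s,v')$. A \emph{round} is a set of rakes no two of which involve the same edge.

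\begin{lemma}[cf.~\cite{ADKP,MR}]\label{lem:rake}
In $O(n)$ time one can find a sequence of rounds that reduces $B$ to a single edge, such that at most $(3/4)^i n$ leaves remain after round $i$.
\end{lemma}
\begin{proof}
Two rakes share an edge only if the parents of their leaves are equal or adjacent. So a leaf conflicts with at most three others: one through its grandparent and at most two through its sibling. A greedily chosen maximal set of nonconflicting leaves thus contains at least a quarter of the leaves. Each round takes time linear in the size of the current tree.
\qed
\end{proof}

\section{The Algorithms for Paths}
\label{sec:paths}

In this section $\lambda$ is fixed. Consider a path from a node $u$ of $B$ up to an ancestor $v$. At each interior node of the path, fix the state that arrives from the side during \ftest. The match at that node becomes a map of one argument, which we call a \emph{match map}. Composing the edge maps and match maps along the path gives the \emph{path map} $f_{u,v}$. It takes the state that leaves $u$ to the state that arrives at $v$. We show how to store and compose such maps.

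\subsection{Monotone Maps and Their Tables}

Order $\bbZ\times\bbR$ lexicographically. Call a map $f:\bbZ\times\bbR\to\bbZ\times\bbR$ \emph{monotone} if it is nondecreasing in this order and satisfies
\[
f(c+1,x)=f(c,x)+(1,0)\qquad\text{for all } (c,x).
\]
A composition of monotone maps is monotone, and a monotone map is determined by its values $f(0,x)$.

A \emph{table} $F$ for $f$ is a partition of $\bbR$ into finitely many nonempty intervals $(y,y']$, called \emph{pieces}. Here $y=-\infty$ is allowed, and $(y,\infty]$ means $(y,\infty)$. Each piece has an integer \emph{count} $c$ and is of one of two kinds:
\begin{itemize}
\item on a \emph{free} piece, $f(0,x)=(c,x)$;
\item on a \emph{flat} piece, $f(0,x)=(c,z)$ for a constant $z$, the \emph{target} of the piece.
\end{itemize}
Pieces need not be maximal. We write $|F|$ for their number.

\begin{lemma}\label{lem:match}
Every match map is monotone and has a table with at most three pieces, of which at most one is free. The table is computed from the fixed state in $O(1)$ time.
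\end{lemma}
\begin{proof}
Let $(c,z)$ be the fixed state at $v$, and let $\eta=|z-D(v)|$. Put $\varepsilon=1$ if $z>D(v)$, and $\varepsilon=0$ otherwise. The rules of a match give
\[
(0,x)\oplus_v(c,z)=
\begin{cases}
(c,\,z) & \text{if } x\leq D(v)-\eta,\\
(c+\varepsilon,\,x) & \text{if } D(v)-\eta<x\leq D(v)+\eta,\\
(c+1,\,z) & \text{if } x>D(v)+\eta.
\end{cases}
\]
The middle piece is omitted if $\eta=0$. On that piece, $x>z$ if $\varepsilon=0$, and $x\leq z$ if $\varepsilon=1$. So the values increase weakly from $(c,z)$ to $(c+1,z)$ as $x$ grows. The values for the arguments $(1,x)$ begin at $(c+1,z)$, and monotonicity follows.
\qed
\end{proof}

\begin{lemma}\label{lem:structure}
Let $F$ be a table for a monotone map $f$.
\begin{enumerate}
\item The counts are nondecreasing from left to right and take at most two values. Among flat pieces of equal count, the targets are nondecreasing.
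\item No target of $F$ lies in the interior of a free piece of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x<x'$ we have $f(0,x)\leq f(0,x')\leq f(1,x)=f(0,x)+(1,0)$. This gives the first part.

For the second, let $x$ belong to a flat piece with $f(0,x)=(c',z)$, and suppose that $z$ is interior to a free piece $I$ of count $c$. Choose $z_1<z<z_2$ in $I$. Then
\[
f(0,z_1)=(c,z_1)\ <\ (c,z)=f(c-c',x)\ <\ (c,z_2)=f(0,z_2).
\]
By monotonicity, $(0,z_1)<(c-c',x)<(0,z_2)$. Hence $c=c'$ and $x\in I$, which is impossible because $x$ belongs to a flat piece.
\qed
\end{proof}

We keep the pieces of a table in order in a balanced search tree with subtree sizes, storing each count as its difference from the count in the parent node. We also record the ranks of the free pieces. For tables of at most $N$ pieces, the following standard operations take $O(\log N)$ time (see, e.g.,~\cite{Tarjan}): binary search within a range of ranks, splitting at a rank, concatenation, and adding an integer to all counts. Copying $m$ consecutive pieces into an array, or building a tree from such an array, takes $O(m+\log N)$ time. Only binary searches compare numbers that depend on $\lambda$. A \emph{lookup}, which evaluates $f$ at a given state, is one binary search.

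\subsection{Composing Two Tables}

\begin{lemma}\label{lem:compose}
Let $F$ and $G$ be tables for monotone maps $f$ and $g$, each with at most two free pieces, and let $N=|F|+|G|$. One can compute a table $H$ for $g\circ f$ with the following properties.
\begin{enumerate}
\item The free pieces of $H$ are the nonempty intersections of a free piece of $F$ with a free piece of $G$.
\item The quantity $\loss=|F|+|G|+2-|H|$ is nonnegative.
\item The computation takes $O(\log N+\loss)$ time and $O(\log^2N)$ batches.
\item The tables $F$ and $G$ are consumed, but neither is modified until the outcomes of all comparisons are known.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{block} of $F$ is a maximal sequence of consecutive flat pieces of equal count. By Lemma~\ref{lem:structure}, there are at most four blocks and the targets within each block are sorted. The blocks are found in $O(\log N)$ time.

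\smallskip\noindent\emph{Step 1: finding the pieces that can be reused.}
Call a flat piece of $F$ \emph{kept} if its target lies in a free piece of $G$. For each block of $F$ and each free piece of $G$, these pieces form a range, which we find by two binary searches.

For each free piece $I$ of $F$, find the range of pieces of $G$ that meet $I$, again by two binary searches. Call all pieces of this range except the first and the last \emph{kept}. They lie in the interior of $I$, so they meet no other piece of $F$.

This step takes $O(\log N)$ time and batches.

\smallskip\noindent\emph{Step 2: merging the other pieces.}
Let $A$ be the list of flat pieces of $F$ that are not kept, and let $C$ be the list of pieces of $G$ that are not kept. Put $a=|A|$ and $b=|C|$. Each list consists of $O(1)$ ranges, so we can copy both into arrays in $O(a+b+\log N)$ time.

By the second part of Lemma~\ref{lem:structure}, no target of $F$ lies in a kept piece of $G$. Hence the target of each piece of $A$ lies in a piece of $C$, and that piece is flat by the definition of $A$. It is the first piece of $C$ whose right endpoint is at least the target. Applying Lemma~\ref{lem:merge} once for each block, we find it for all pieces of $A$ in $O(a+b)$ time and $O(\log^2N)$ batches.

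\smallskip\noindent\emph{Step 3: assembling $H$.}
No further comparisons are made. We describe $g\circ f$ over each kind of piece of $F$.
\begin{itemize}
\item A kept piece of $F$ remains flat with the same target. Its count grows by the count of the free piece of $G$ that contains the target. We split off each range of Step~1 and update its counts in one operation.
\item Suppose a piece of $A$ has count $c$, and its target lies in a flat piece of $C$ with count $c'$ and target $z'$. Then it becomes a flat piece with count $c+c'$ and target $z'$. Pieces of one block whose targets lie in the same piece of $C$ are consecutive and receive the same value, so we fuse them. This leaves at most $\min\{a,4b\}$ pieces.
\item A free piece $I$ of $F$ with count $c$ is replaced by the pieces of $G$ that meet it, with $c$ added to their counts. The kept ones are split off from $G$ as one range. The first and the last are copied and clipped to $I$.
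\end{itemize}
We obtain $H$ by concatenating $O(1)$ trees, and the ranks of its free pieces follow from the sizes of these trees. The step takes $O(a+\log N)$ time. Properties 1 and 4 and the bound on batches are now clear.

It remains to count pieces. Let $m\leq2$ be the number of free pieces of $F$. There are $|F|-a-m$ kept pieces of $F$, there are $|G|-b$ kept pieces of $G$, and there are at most $2m$ clipped copies. Since $\min\{a,4b\}\leq\frac45a+\frac15\cdot4b=\frac45(a+b)$, we get
\[
|H|\ \leq\ (|F|-a-m)+(|G|-b)+2m+\min\{a,4b\}\ \leq\ |F|+|G|+2-\frac{a+b}{5}.
\]
Thus $0\leq a+b\leq5\cdot\loss$. As the total time is $O(\log N+a+b)$, Properties 2 and 3 follow.
\qed
\end{proof}

To apply the lemma repeatedly, we need one more property of the rule for crossing edges.
\begin{description}
\item[(P4)] Every edge map is monotone and has a table of at most three pieces that does not depend on $\lambda$. For every upward path of $B$, there are at most two ways to choose one free piece from the table of each of its edges so that the chosen pieces have a common point.
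\end{description}
For the rule of Section~\ref{sec:test} this is trivial: every edge table is the single free piece $\bbR$ with count $0$.

Now suppose a table is obtained by composing the edge tables of an upward path with some match tables. By Property 1 of Lemma~\ref{lem:compose}, its free pieces are the nonempty intersections of one free piece from each factor. A match table offers at most one choice, so by (P4) there are at most two free pieces. Lemma~\ref{lem:compose} therefore applies to all compositions below.

\section{Solving the $k$-Center Problem on $T$}
\label{sec:tree}

We first organize \ftest\ as a collection of jobs that build tables. We then show that the finished jobs give a faster test, and finally run the jobs without knowing $\lambda^*$. Only (P1)--(P4) are used. Let $\rho=0.91$, so that $\rho^3>3/4$.

\subsection{The Preprocessing and the Jobs}
\label{sec:jobs}

Build $B$, its edge tables, and the rounds of Lemma~\ref{lem:rake}. The edge tables have \emph{level} $0$. During the contraction, each edge $e(u,v)$ of the current tree carries a table for the path map $f_{u,v}$. A rake in round $i$, with $\ell,v,s,v'$ as before, is performed by three \emph{jobs}.
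\begin{enumerate}
\item A \emph{match job} of level $3i-2$ computes $f_{\ell,v}(\sigma_\ell)$ by a lookup. It outputs the table of the match map $\mu$ at $v$ with this state fixed.
\item A \emph{composition job} of level $3i-1$ outputs a table for $\mu\circ f_{s,v}$.
\item A composition job of level $3i$ outputs a table for $f_{v,v'}\circ(\mu\circ f_{s,v})=f_{s,v'}$.
\end{enumerate}
After the last round, say round $R$, a single edge $e(\ell_0,\gamma)$ remains. A \emph{final job} of level $3R+1$ looks up $f_{\ell_0,\gamma}(\sigma_{\ell_0})=(c,x)$ and outputs $c+1$, the number of centers placed by \ftest.

A table has the level of the job that outputs it, and is the input of exactly one job, whose level is higher. So the jobs form a tree, rooted at the final job, in which the children of a job are the jobs that produce its inputs. This tree does not depend on $\lambda$ and is built in $O(n)$ time.

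\begin{lemma}\label{lem:jobs}
There is an absolute integer constant $K$ such that, for every fixed $\lambda$ and all $j\geq1$:
\begin{enumerate}
\item at most $4\rho^jn$ jobs have level at least $j$;
\item a table of level $j$ has $O(2^j)$ pieces, and a job of level $j$ uses fewer than $Kj^2$ batches;
\item all jobs together take $O(n)$ time, and hence make $O(n)$ comparisons.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we may assume $j\leq3R+1$. Let $i=\lceil j/3\rceil$, and let $m$ be the number of leaves after round $i-1$. Then $m-1$ rakes remain, so the number of jobs of level at least $j$ is at most $3(m-1)+1\leq3(3/4)^{i-1}n\leq4\rho^jn$.

Edge tables and match tables have at most three pieces, and $|H|\leq|F|+|G|+2$ in a composition. By induction, a table of level $j$ has at most $5\cdot2^j-2$ pieces. The second part now follows from Lemmas~\ref{lem:match} and~\ref{lem:compose}.

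A job of level $j$ takes $O(j)$ time, plus $O(\loss)$ if it is a composition. By the first part, the $O(j)$ terms sum to $O(\sum_j j\rho^jn)=O(n)$. Since each table is an input only once, the sum of $\loss=|F|+|G|+2-|H|$ over all compositions telescopes. It is at most the total size of the edge tables and match tables, plus twice the number of compositions, and this is $O(n)$.
\qed
\end{proof}

\subsection{The Faster Feasibility Test}

The algorithm maintains values $\lambda_1<\lambda_2$ with $\lambda_1$ infeasible and $\lambda_2$ feasible. It starts by testing $0$ with \ftest. If $0$ is feasible, we are done. Otherwise we set $\lambda_1=0$ and $\lambda_2=1+\Delta\cdot\max_vw(v)$.

From now on the jobs are run with $\lambda$ as a symbol. The \emph{critical value} of a comparison is the root of its affine function; a constant function has none. A comparison is \emph{resolved} if it has no critical value in the open interval $(\lambda_1,\lambda_2)$. Its outcome is then the same throughout this interval, and can be read off at the midpoint. A job that has issued a batch is \emph{waiting} as long as some comparison of the batch is unresolved, and it does not continue while it is waiting. Since the interval only shrinks, we have the following invariant.
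\begin{description}
\item[(I)] For every $\lambda\in(\lambda_1,\lambda_2)$, the work done so far by each job is an initial part of what that job does when all jobs are run with this fixed $\lambda$.
\end{description}
In particular, the tables of finished jobs are correct for all these values of $\lambda$. By Property 4 of Lemma~\ref{lem:compose}, a finished table stays intact as long as the job that takes it as input is suspended or has not started.

\begin{lemma}\label{lem:fast}
Suppose that $U\geq1$ jobs are unfinished, no job is currently executing, and all finished jobs have level at most $j$, where $j\geq1$. Then any $\lambda\in(\lambda_1,\lambda_2)$ can be tested for feasibility in $O(jU)$ time.
\end{lemma}
\begin{proof}
For a table $H$, built or not, the following procedure $\apply(H,\sigma)$ evaluates the map of $H$ at a state $\sigma$ for the given $\lambda$.
\begin{itemize}
\item If $H$ is an edge table or its job is finished, perform a lookup, substituting $\lambda$ into the numbers that are read.
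\item If $H$ belongs to an unfinished composition job with inputs $F$ and $G$, return $\apply(G,\apply(F,\sigma))$.
\item If $H$ belongs to an unfinished match job for a leaf $\ell$ with parent $v$, and $F$ is its input, return $\sigma\oplus_v\apply(F,\sigma_\ell)$.
\end{itemize}
The final job is unfinished. We call \apply\ on its input table and $\sigma_{\ell_0}$, obtain a state $(c,x)$, and report that $\lambda$ is feasible if and only if $c+1\leq k$. This is correct by (I) and Lemma~\ref{lem:test}. Each unfinished job is visited once and causes at most two lookups, in tables that are intact. Each lookup takes $O(j)$ time by Lemma~\ref{lem:jobs}.
\qed
\end{proof}

\subsection{The Stages}

The jobs are run in \emph{stages} $j=1,2,\ldots$, and stage $j$ consists of $Kj^3$ \emph{steps}. In stage $j$, a job is \emph{enabled} if it is unfinished and not waiting, its children are finished, and its level is at most $j$. In each step, every job that is enabled at the start of the step takes one \emph{turn}: it runs until it issues its next batch or finishes. By Lemma~\ref{lem:jobs}, a job of level at most $j$ needs at most $Kj^2$ turns.

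The critical values of the unresolved comparisons are kept in a multiset $\Lambda$. After the turns of a step, we test medians of $\Lambda$ until at most $\rho^jn$ values remain. These values stay in $\Lambda$, and their jobs keep waiting. Algorithm~\ref{algo:main} gives the details.

\begin{algorithm}[t]
\caption{The $k$-center algorithm}
\label{algo:main}
\KwIn{A weighted tree $T$ and an integer $k$}
\KwOut{The value $\lambda^*$ and an optimal set of centers}
Build $B$, the edge tables, and the tree of jobs\;
Initialize $\lambda_1$ and $\lambda_2$, stopping if $\lambda_1$ is feasible\;
$\Lambda\leftarrow\emptyset$, $j\leftarrow0$\;
\While{the final job is unfinished}{
  $j\leftarrow j+1$\;
  \For{step $=1$ \KwTo $Kj^3$}{
    Give one turn to each job that is enabled at the start of the step\;
    Add to $\Lambda$ the new critical values that lie in $(\lambda_1,\lambda_2)$\;
    \While{$|\Lambda|>\rho^jn$\label{ln:inner}}{
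      Test a median $\lambda$ of $\Lambda$ by Lemma~\ref{lem:fast}\;
      Set $\lambda_2\leftarrow\lambda$ if $\lambda$ is feasible, and $\lambda_1\leftarrow\lambda$ otherwise\;
      Remove from $\Lambda$ all values outside $(\lambda_1,\lambda_2)$\;
    }
  }
}
Return $\lambda^*=\lambda_2$ and the centers placed by \ftest\ for this value\;
\end{algorithm}

\begin{lemma}\label{lem:progress}
At the end of stage $j$, the number of unfinished jobs is $O(j^4\rho^jn)$.
\end{lemma}
\begin{proof}
Call a job \emph{delayed} if it is waiting at the start of some step of stage $j$. At the start of each such step $|\Lambda|\leq\rho^{j-1}n$, and every waiting job has a value of its own in $\Lambda$. So at most $Kj^3\rho^{j-1}n$ jobs are delayed.

Consider a job $J$ of level $i\leq j$ such that neither $J$ nor any of its descendants is delayed. We claim that $J$ is finished after at most $i\cdot Kj^2$ steps of the stage. By induction on $i$, its children are finished after at most $(i-1)Kj^2$ steps. From then on $J$ takes a turn in every step until it finishes, and it needs at most $Kj^2$ turns. This proves the claim.

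Hence every job of level at most $j$ that is unfinished after the stage is a delayed job or an ancestor of one. Levels increase strictly toward the root, so each delayed job accounts for at most $j$ such jobs. At most $4\rho^{j+1}n$ jobs have level greater than $j$. The total is at most $Kj^4\rho^{j-1}n+4\rho^{j+1}n$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
The weighted $k$-center problem on a tree of $n$ vertices can be solved deterministically in $O(n)$ time, for every $k$.
\end{theorem}
\begin{proof}
The bound of Lemma~\ref{lem:progress} drops below $1$ for some $j=O(\log n)$, so Algorithm~\ref{algo:main} stops after $O(\log n)$ stages. At that point, by (I), the final job has the same output for all $\lambda\in(\lambda_1,\lambda_2)$. By Lemma~\ref{lem:test}, these values are either all feasible or all infeasible. Since $\lambda_1<\lambda^*$, the values just above $\lambda_1$ are infeasible, and so all of them are. As $\lambda_2$ is feasible, $\lambda^*=\lambda_2$. The last call to \ftest\ then produces an optimal set of centers. We bound the running time in four parts.

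\smallskip\noindent\emph{Jobs.}
By (I) and Lemma~\ref{lem:jobs}, all turns together take $O(n)$ time and produce $O(n)$ critical values.

\smallskip\noindent\emph{Scheduling.}
Each job stores the number of its unfinished children and the number of its values in $\Lambda$. It enters a list of enabled jobs when both are zero and the stage number has reached its level; for the last condition, we scan the jobs of level $j$ at the start of stage $j$. This costs $O(1)$ time per job, turn, critical value, and step. There are $O(\log^4n)$ steps, so the total is $O(n)$.

\smallskip\noindent\emph{Medians.}
Each iteration of the loop in Line~\ref{ln:inner} at least halves $|\Lambda|$. With linear-time selection~\cite{BFPRT}, the loop therefore takes time linear in the initial size of $\Lambda$, apart from the tests. In stage $j$, this size is at most $\rho^{j-1}n$ plus the number of values added in the step. The total is $O(n)+O(\sum_jj^3\rho^jn)=O(n)$.

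\smallskip\noindent\emph{Feasibility tests.}
We always have $|\Lambda|=O(n)$, so $O(j)$ halvings bring it down to $\rho^jn$. Thus stage $j$ makes $O(j)$ tests per step and $O(j^4)$ tests in all. During this stage, all finished jobs have level at most $j$. The number of unfinished jobs is $O(j^4\rho^jn)$, by Lemma~\ref{lem:progress} for stage $j-1$ (or trivially if $j=1$). By Lemma~\ref{lem:fast}, each test takes $O(j^5\rho^jn)$ time. Hence all tests together take
\[
O\Big(n\sum_{j\geq1}j^9\rho^j\Big)=O(n)
\]
time.
\qed
\end{proof}

\section{The Discrete $k$-Center Problem}
\label{sec:discrete}

Now let the centers be restricted to a given nonempty set of vertices of $T$. Taking all vertices gives the discrete problem. Let $X$ consist of the nodes of $B$ that are copies of allowed vertices. Two traversals of $B$ find, for each node $v$, a nearest node of $X$ and its distance $\delta(v)$ from $v$.

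No value below $\lambda_0=\max_{v\in V(T)}w(v)\,\delta(v)$ is feasible. We therefore test $\lambda_0$ in place of $0$ at the start. If it is feasible, it is optimal; otherwise we set $\lambda_1=\lambda_0$. The initial $\lambda_2$ is as before. For every $\lambda\geq\lambda_0$, we have $r_\ell\geq\delta(\ell)$ at each leaf $\ell$.

The matches are unchanged, and only the rule for crossing edges is new. For an edge $e=e(u,v)$, where $v$ is the parent of $u$, put
\[
\alpha_e=D(v)-\delta(v)\qquad\text{and}\qquad\beta_e=D(u)+\delta(u).
\]
A token that is open at $u$ and has position $x\leq\alpha_e$ crosses $e$ unchanged. If it is open and $x>\alpha_e$, it receives as its center a node of $X$ nearest to $u$, and its position becomes $\beta_e$. Closed tokens cross unchanged. A token that is open at $\gamma$ receives a node of $X$ nearest to $\gamma$.

\begin{lemma}\label{lem:discrete}
For $\lambda\geq\lambda_0$, this rule satisfies (P1)--(P4).
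\end{lemma}
\begin{proof}
A token that is open at a node $u$ has gap at least $\delta(u)$. This holds at the leaves, and it is preserved because an open token crosses $e$ unchanged only if $x\leq\alpha_e$. Property (P3) follows.

Suppose the token of $\ell$ is open at $u$ with position $x>\alpha_e$, and let $q$ be the center it receives. Then $d(u,q)=\delta(u)$ is at most its gap. Moreover $D(v)-\delta(v)<x\leq D(u)-\delta(u)$, so
\begin{equation}\label{eq:near}
\delta(u)<d(u,v)+\delta(v).
\end{equation}
Hence $\pi(u,q)$ avoids $v$. So $q$ lies in the subtree of $u$, and $D(q)=\beta_e$. Also $\beta_e>D(v)$: otherwise $d(u,v)=\delta(u)=0$, which gives $\delta(v)=0$ and contradicts~\eqref{eq:near}. Thus the token is closed at $v$, and (P1) holds.

For (P2), note that $x=D(\ell)-r_\ell$, so $x>\alpha_e$ means $r_\ell<d(\ell,v)+\delta(v)$. Therefore a node $q'\in X$ that covers $\ell$ is not reached from $\ell$ through $v$. It lies in the subtree of $u$, and $D(q')=D(u)+d(u,q')\geq\beta_e=D(q)$.

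For (P4), define
\[
\varphi_e(c,x)=
\begin{cases}
(c,\beta_e) & \text{if } \alpha_e<x\leq\beta_e,\\
(c,x) & \text{otherwise.}
\end{cases}
\]
This map agrees with the rule on every state that occurs. Indeed, an open token at $u$ has $x\leq D(u)\leq\beta_e$. A closed one has its center in the subtree of $u$, so it has $x\geq\beta_e$. The map is monotone and does not depend on $\lambda$. Its table has the free pieces $I^-_e=(-\infty,\alpha_e]$ and $I^+_e=(\beta_e,\infty)$, with a flat piece between them if $\alpha_e<\beta_e$.

If two edges $e$ and $e'$ of an upward path meet at a node $y$, then $\alpha_e,\alpha_{e'}\leq D(y)\leq\beta_e,\beta_{e'}$. Hence $I^-_e\cap I^+_{e'}=I^+_e\cap I^-_{e'}=\emptyset$. So free pieces chosen along the path can have a common point only if all are of the form $I^-$ or all are of the form $I^+$.
\qed
\end{proof}

\begin{theorem}\label{thm:discrete}
The weighted discrete $k$-center problem on a tree of $n$ vertices can be solved deterministically in $O(n)$ time, for every $k$. The same bound holds if the centers must belong to a given nonempty set of vertices.
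\end{theorem}
\begin{proof}
Run Algorithm~\ref{algo:main} with the new rule and with $\lambda_1=\lambda_0$ initially. The additional preprocessing takes $O(n)$ time, and all values of $\lambda$ considered are at least $\lambda_0$. Lemma~\ref{lem:test} and Sections~\ref{sec:paths} and~\ref{sec:tree} depend on the rule only through (P1)--(P4), which hold by Lemma~\ref{lem:discrete}. So the proof of Theorem~\ref{thm:main} applies unchanged.
\qed
\end{proof}

\end{document}
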